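\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm,right=32mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jbb}[1]{[\hspace{-0.6mm}[ #1 ]\hspace{-0.6mm}]}

\begin{document}

\title[A short proof of GWP for 2-$d$ stochastic viscous NLW]
{A short proof of global well-posedness for the two-dimensional stochastic viscous nonlinear wave equations}
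\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Liu's theorem that the defocusing viscous wave equation on $\T^2$, with nonlinearity $|u|^{p-1}u$ and additive noise $D^\alpha\xi$, is pathwise globally well-posed when $\alpha<\min(\frac12,\frac{2}{p-1}-\frac12)$. We average the nonlinearity in time, over a window whose length depends on the amplitude of the solution. One pointwise inequality then yields the energy bound for every $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Viscous nonlinear wave equations}

This note concerns the defocusing stochastic viscous nonlinear wave equation (SvNLW) on $\T^2=(\R/\Z)^2$:
\begin{equation}\label{SvNLW}
\begin{cases}
\dt^2u+(1-\Delta)u+D\dt u+F(u)=D^\alpha\xi\\
(u,\dt u)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
The unknown $u$ is real-valued, $F(u)=|u|^{p-1}u$ with $p>1$, $D=\sqrt{-\Delta}$, and $\xi$ is a space-time white noise. The data are taken in $\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$.

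The viscous wave equation was derived by Kuan-\v{C}ani\'c \cite{KC} as a model for a membrane in contact with a viscous fluid. Kuan-Oh-\v{C}ani\'c \cite{KOC} constructed global solutions of the quintic equation on $\R^2$ with random data, and Liu-Oh \cite{LO} studied a renormalized form of \eqref{SvNLW} at $\alpha=\frac12$. In \cite{Liu}, Liu proved that \eqref{SvNLW} is pathwise globally well-posed for every $p>1$ under the condition
\begin{equation}\label{alpha}
\alpha<\min\Big(\frac12,\ \frac{2}{p-1}-\frac12\Big).
\end{equation}

The heart of \cite{Liu} is an energy bound, which is proved by three separate arguments. For $p\le3$, it is the Gronwall argument of Burq-Tzvetkov \cite{BT}. For $3<p\le5$, it is the integration by parts in time of Oh-Pocovnicu \cite{OP}, followed by a fractional chain rule and a Gagliardo-Nirenberg inequality; see also Sun-Xia \cite{SX}. For $p>5$, following Latocca \cite{Lat}, the nonlinearity is expanded to order $\lceil\frac{p-3}{2}\rceil$, and the terms are integrated by parts and estimated by product and chain rules in Besov spaces.

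Our purpose is to replace these three arguments by a single elementary one. Apart from the inequalities of H\"older, Minkowski and Gronwall and the contraction principle, the whole proof relies only on Sobolev's inequality and Kolmogorov's continuity criterion.

\subsection{Well-posedness of SvNLW}

Write $\jbb{D}=(1+\frac34D^2)^{1/2}$ and
\[
S(t)=e^{-\frac t2D}\,\frac{\sin(t\jbb{D})}{\jbb{D}},\qquad
V(t)(u_0,u_1)=\big(\dt S(t)+DS(t)\big)u_0+S(t)u_1 .
\]
The Duhamel operator and the stochastic convolution are
\[
\I g(t)=\int_0^tS(t-t')g(t')\,dt',\qquad \Psi(t)=\int_0^tS(t-t')D^\alpha\xi(dt').
\]
By a solution of \eqref{SvNLW} we mean a solution of
\begin{equation}\label{Duh}
u=V(t)(u_0,u_1)+\Psi-\I F(u).
\end{equation}
We work in $X_T=L^p([0,T];L^{2p}(\T^2))$, the space of those $u$ for which $F(u)\in L^1([0,T];L^2(\T^2))$. The local theory takes the following form.

\begin{theorem}\label{THM:LWP}
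Let $p>1$, $\alpha<\frac12$, and $s\ge\max(0,1-\frac2p)$. Almost surely, for every $(u_0,u_1)\in\HH^s$ there are $T^*\in(0,\infty]$ and a solution $u$ of \eqref{SvNLW} on $[0,T^*)$ with the following properties for each $0<T<T^*$.
\begin{itemize}
\item[(i)] The solution $u$ lies in $X_T$, and it is the only solution in $X_T$.
\item[(ii)] The function $v=u-\Psi$ satisfies $(v,\dt v)\in C([0,T];\HH^{\min(s,1)})$. Moreover, $v\in L^q([0,T];L^r(\T^2))$ whenever
\begin{equation}\label{qr}
2\le q,r<\infty\qquad\text{and}\qquad\frac1q+\frac2r\ge1-s.
\end{equation}
\item[(iii)] Solutions with data close to $(u_0,u_1)$ in $\HH^s$ also exist on $[0,T]$, and $v$ depends continuously on the data in the norms of \textup{(ii)}.
\end{itemize}
\end{theorem}

The main result is that these solutions are global.

\begin{theorem}\label{THM:GWP}
Let $p>1$ and $s\ge\max(0,1-\frac2p)$, and assume \eqref{alpha}. Then \eqref{SvNLW} is pathwise globally well-posed in $\HH^s$. That is, almost surely, the conclusions of Theorem \ref{THM:LWP} hold with $T^*=\infty$ for every $(u_0,u_1)\in\HH^s$.
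\end{theorem}

\begin{remark}\label{REM:compare}
Theorem \ref{THM:GWP} contains \cite[Theorem 1.3]{Liu}. That theorem assumes \eqref{alpha} and $s\ge\sigma:=\max(0,1-\frac1{p+\delta}-\frac1p)$ for some $\delta>0$, and it gives a solution in $\Psi+C(\R_+;H^\sigma)$. Since $\max(0,1-\frac2p)\le\sigma\le\min(s,1)$, Theorem \ref{THM:GWP} applies and our solution lies in this class.

Uniqueness is asserted in \cite{Liu} locally in time, in $\Psi+C(I;H^\sigma)\cap L^q(I;L^r)$. There $(q,r)=(p+\delta,2p)$ if $p\ge2$. If $p<2$, then $(q,r)=(2+\delta,\frac{4+2\delta}{1+\delta})$, with $\delta$ so small that $r\ge2p$. Both pairs satisfy \eqref{qr}, so our solution belongs to these classes as well. Both pairs also satisfy $q\ge p$ and $r\ge2p$, and $\Psi$ is continuous. Hence, for compact $I$, these classes are contained in $L^p(I;L^{2p})$, where we prove uniqueness.
\end{remark}

Let us describe the proof. As in \cite{McK,Bou,DPD}, we subtract the linear solution:
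\begin{equation}\label{split}
u=z+w,\qquad z=V(t)(u_0,u_1)+\Psi .
\end{equation}
The remainder $w$ has zero initial data and solves
\begin{equation}\label{weq}
\dt^2w+(1-\Delta)w+D\dt w+F(w+z)=0.
\end{equation}
We need to bound $\vec w=(w,\dt w)$ in $\HH^1$. There are two obvious choices of potential energy. The potential $\frac1{p+1}|w|^{p+1}$ leaves an error in the force that is too large when $p>3$. The potential $\frac1{p+1}|w+z|^{p+1}$ gives the exact force, but $z$ need not be differentiable in time. We take instead a primitive, in the variable $a\in\R$, of the averaged force
\begin{equation}\label{deff}
f(t,x,a)=\frac1{h(a)}\int_t^{t+h(a)}F\big(a+z(t',x)\big)\,dt',\qquad h(a)=\jb{a}^{-\frac{p-1}2},
\end{equation}
where $\jb{a}=(1+|a|^2)^{1/2}$. For large $|a|$, the window $h(a)$ is comparable to the period of the oscillator $\ddot y+F(y)=0$ at amplitude $|a|$.

Suppose that $z$ is bounded and $\gamma$-H\"older in time. Averaging then changes the force by $O(\jb{a}^{p-1}h^\gamma)$, and $\dt f=O(\jb{a}^{p-1}h^{\gamma-1})$. Gronwall's inequality applies if these two quantities are $O(\jb{a}^{\frac{p+1}2})$ and $O(\jb{a}^p)$, respectively. Both requirements are met by
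\begin{equation}\label{gamma}
\gamma=\max\Big(0,\frac{p-3}{p-1}\Big).
\end{equation}
Finally, $\Psi$ is H\"older continuous of every order below $\min(1,\frac12-\alpha)$, and \eqref{alpha} is exactly the inequality $\gamma<\frac12-\alpha$.

\begin{remark}
(i) Regularizing a rough coefficient in time, inside an energy, is an idea of Colombini-De Giorgi-Spagnolo \cite{CDS}. They treat linear hyperbolic equations, and their scale of regularization depends on the frequency. For stochastic reaction-diffusion equations, Moinat-Weber \cite{MW} regularize at a scale determined by the size of the solution. The definition \eqref{deff} is in the spirit of both works, but we do not know of an earlier use of it. The exponent $\frac{p-3}{p-1}$ already appears in \cite{SX,Lat,Liu}, where it measures regularity in space.

(ii) The local theory is standard, and we include it to keep the proof complete. Placing the nonlinearity in $L^1_tL^2_x$ and starting the energy estimate at a positive time are both taken from \cite{KOC,Liu}. The possibility of uniqueness in a space-time Lebesgue space alone is pointed out in \cite[Remark 1.2 (iii)]{Liu}.
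\end{remark}

\section{Preliminary lemmas}

Frequencies $n$ range over $2\pi\Z^2$. We set $\|\phi\|_{H^s}=\|\jb{n}^s\ft\phi(n)\|_{\ell^2_n}$ and $\|(\phi_0,\phi_1)\|_{\HH^s}^2=\|\phi_0\|_{H^s}^2+\|\phi_1\|_{H^{s-1}}^2$. A subscript $T$, as in $L^q_TL^r_x$ or $C_T\HH^1$, refers to the time interval $[0,T]$. The notation $A\les B$ stands for $A\le CB$, and $A\sim B$ for $A\les B\les A$. The symbol of $D^\alpha$ is $m_n=|n|^\alpha$ for $n\neq0$. The value $m_0$ may be any fixed real number.

We quote two classical results.
\begin{itemize}
\item \emph{Sobolev's inequality} (see \cite{BO}). For $2\le r<\infty$, we have $\|\phi\|_{L^r(\T^2)}\les\|\phi\|_{H^{1-2/r}}\le\|\phi\|_{H^1}$.
\item \emph{Kolmogorov's criterion} (see \cite[Section 1.4]{Kun}). Let $Y$ be a real random field on a compact box in $\R^3$. Suppose that $\E|Y(y)-Y(y')|^k\les|y-y'|^{k\beta}$, where $0<\beta\le1$ and $k\beta>3$. Then $Y$ has a version that is H\"older continuous of every order less than $\beta-\frac3k$.
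\end{itemize}

The symbol of $S(t)$ is $S_n(t)=\jbb{n}^{-1}\operatorname{Im}e^{t\lambda_n}$, where $\lambda_n=-\frac{|n|}2+i\jbb{n}$. Since $|\lambda_n|=\jb{n}\sim\jbb{n}$, we have
\begin{equation}\label{symbol}
|\dt^kS_n(t)|\les\jb{n}^{k-1}e^{-t|n|/2}\qquad(t\ge0,\ k=0,1,2,\dots).
\end{equation}
Direct integration gives
\begin{equation}\label{expLq}
\|e^{-t|n|/2}\|_{L^q_T}\les_T\jb{n}^{-1/q}\qquad(1\le q<\infty).
\end{equation}

\subsection{On the stochastic convolution}

\begin{lemma}\label{LEM:Psi}
Let $0<\theta<\min(1,\frac12-\alpha)$. Then $\Psi$ has a version which, almost surely, is $\theta$-H\"older continuous on $[0,T]\times\T^2$ for every $T>0$.
\end{lemma}

\begin{proof}
Extend $S_n$ by zero to negative times. The extension is Lipschitz because $S_n(0)=0$. By \eqref{symbol} and \eqref{expLq},
\begin{equation}\label{SL2}
\|S_n\|_{L^2(-T,T)}\les_T\jb{n}^{-3/2},\qquad\|S_n'\|_{L^2(-T,T)}\les_T\jb{n}^{-1/2}.
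\end{equation}
The random variable $\Psi(t,x)$ is the Wiener integral against $\xi$ of the real function
\[
(\tau,y)\mapsto\sum_nm_nS_n(t-\tau)e^{in\cdot(x-y)},
\]
which is square integrable since $2\alpha-3<-2$. Fix $\beta$ with $\theta<\beta<\min(1,\frac12-\alpha)$. For $t,t'\in[0,T]$, put $\rho=|t-t'|+|x-x'|$. Then
\begin{align*}
\E|\Psi(t,x)-\Psi(t',x')|^2
&=\sum_nm_n^2\int_0^T\big|S_n(t-\tau)e^{in\cdot x}-S_n(t'-\tau)e^{in\cdot x'}\big|^2d\tau\\
&\les_T\sum_n\jb{n}^{2\alpha-3}\min(1,\jb{n}\rho)^2\\
&\le\rho^{2\beta}\sum_n\jb{n}^{2\alpha+2\beta-3}\les\rho^{2\beta}.
\end{align*}
In the second line we used \eqref{SL2}, with the triangle inequality for the first entry of the minimum and the fundamental theorem of calculus for the second.

The increments are Gaussian, so their $k$th absolute moments are $O(\rho^{k\beta})$ for every $k$. Choose $k$ with $\beta-\frac3k>\theta$ and apply Kolmogorov's criterion on $[0,T]\times[-T,T]^2$ for each $T\in\N$. Almost surely, the resulting continuous versions agree on overlaps and are periodic in $x$.
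\end{proof}

From now on, $\Psi$ denotes the continuous version. The rest of the argument is deterministic.

\subsection{Linear estimates}

\begin{lemma}\label{LEM:lin}
Let $s\in\R$, $\vec\phi=(\phi_0,\phi_1)\in\HH^s$, and $y(t)=V(t)\vec\phi$.
\begin{itemize}
\item[(i)] We have $(y,\dt y)\in C(\R_+;\HH^s)$ and $\|(y,\dt y)(t)\|_{\HH^s}\les\|\vec\phi\|_{\HH^s}$. Moreover, $y$ is smooth on $(0,\infty)\times\T^2$.
\item[(ii)] If $(q,r)$ satisfies \eqref{qr}, then $\|y\|_{L^q_TL^r_x}\les_T\|\vec\phi\|_{\HH^s}$.
\item[(iii)] If $g\in L^1_TL^2_x$, then $(\I g,\dt\I g)\in C_T\HH^1$ and
\[
\|(\I g,\dt\I g)(t)\|_{\HH^1}\les\int_0^t\|g(t')\|_{L^2}\,dt'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_n=|\ft\phi_0(n)|+\jb{n}^{-1}|\ft\phi_1(n)|$. By \eqref{symbol}, $|\dt^k\ft y(t,n)|\les\jb{n}^ke^{-t|n|/2}c_n$. This gives (i), with continuity following from dominated convergence.

For (ii), use Sobolev's inequality, then Minkowski's inequality (recall that $q\ge2$) and \eqref{expLq}:
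\[
\|y\|_{L^q_TL^r_x}\les\big\|\jb{n}^{1-\frac2r}e^{-t|n|/2}c_n\big\|_{L^q_T\ell^2_n}
\les_T\big\|\jb{n}^{1-\frac2r-\frac1q}c_n\big\|_{\ell^2_n}\les\|\vec\phi\|_{\HH^s}.
\]

For (iii), note that $S(0)=0$ and $S(t-t')g(t')=V(t-t')(0,g(t'))$. Apply (i) with $s=1$ and integrate in $t'$.
\end{proof}

\section{Local well-posedness of SvNLW}

Under the substitution \eqref{split}, equation \eqref{Duh} becomes
\begin{equation}\label{wDuh}
w=-\I F(w+z),
\end{equation}
which is the integral form of \eqref{weq} with zero data. The mean value theorem and H\"older's inequality give
\begin{equation}\label{Lip}
\|F(\phi)-F(\psi)\|_{L^2}\le p\big(\|\phi\|_{L^{2p}}+\|\psi\|_{L^{2p}}\big)^{p-1}\|\phi-\psi\|_{L^{2p}}.
\end{equation}
Since $H^1\subset L^{2p}$, we can solve \eqref{wDuh} by Picard iteration in the energy space.

\begin{proposition}\label{PROP:LWP}
Let $z\in L^p_{\rm loc}([0,\infty);L^{2p})$. There are $T^*=T^*(z)\in(0,\infty]$ and a solution $w$ of \eqref{wDuh} with $\vec w\in C([0,T^*);\HH^1)$ such that the following hold.
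\begin{itemize}
\item[(i)] If $T^*<\infty$, then $\sup_{t<T^*}\|\vec w(t)\|_{\HH^1}=\infty$.
\item[(ii)] For $T<T^*$, $w$ is the only solution in $X_T$.
\item[(iii)] If $T<T^*$ and $\wt z\to z$ in $X_T$, then eventually $T^*(\wt z)>T$, and the corresponding solutions satisfy $(\wt w,\dt\wt w)\to\vec w$ in $C_T\HH^1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $I=[t_0,t_0+\tau]$ and $\|\vec\phi\|_{\HH^1}\le R$, where $R\ge1$. Consider the map
\[
\Gamma w(t)=V(t-t_0)\vec\phi-\int_{t_0}^tS(t-t')F(w+z)(t')\,dt'
\]
on the closed ball of radius $2C_0R$ in $C(I;H^1)$, where $C_0$ is the constant in Lemma \ref{LEM:lin} (i). Put $\eta=\|z\|_{L^p(I;L^{2p})}+\tau^{1/p}R$. By Lemma \ref{LEM:lin} and \eqref{Lip},
\begin{align*}
\|\Gamma w\|_{C(I;H^1)}&\le C_0R+C\eta^p,\\
\|\Gamma w-\Gamma\wt w\|_{C(I;H^1)}&\le C\eta^{p-1}\tau^{1/p}\|w-\wt w\|_{C(I;H^1)}.
\end{align*}
As $\tau\to0$, we have $\eta\to0$ uniformly for bounded $t_0$ and $R$. Thus $\Gamma$ is a contraction for some $\tau>0$ that is uniform for bounded $t_0$ and $R$. By Lemma \ref{LEM:lin}, its fixed point satisfies $\vec w\in C(I;\HH^1)$. Starting from $t_0=0$, $\vec\phi=0$ and concatenating such solutions, we obtain a solution satisfying (i).

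Next, let $w,\wt w\in X_T$ solve \eqref{wDuh} with $z$ and $\wt z$, respectively, and suppose that $\|w+z\|_{X_T}+\|\wt w+\wt z\|_{X_T}\le M$. Set
\begin{align*}
\kappa(t)&=\|(w-\wt w,\dt w-\dt\wt w)(t)\|_{\HH^1},\\
\mu(t)&=\big(\|(w+z)(t)\|_{L^{2p}}+\|(\wt w+\wt z)(t)\|_{L^{2p}}\big)^{p-1}.
\end{align*}
Then $\|\mu\|_{L_T^{p/(p-1)}}\le M^{p-1}$. By Lemma \ref{LEM:lin} (iii) and \eqref{Lip}, $\kappa$ is continuous and
\[
\kappa(t)\les M^{p-1}\|z-\wt z\|_{X_T}+\int_0^t\mu(t')\kappa(t')\,dt'.
\]
Gronwall's inequality yields
\begin{equation}\label{diff}
\sup_{[0,T]}\kappa\le CM^{p-1}\exp\big(CT^{1/p}M^{p-1}\big)\|z-\wt z\|_{X_T}.
\end{equation}
Taking $\wt z=z$ proves (ii). The same argument gives uniqueness in $L^p(I;L^{2p})$ on any compact interval $I$, for Cauchy data prescribed at its left endpoint.

For (iii), let $\|z-\wt z\|_{X_T}\le1$. On any interval $[0,T']\subset[0,T]$ on which $\wt w$ exists and $\kappa\le1$, we may use \eqref{diff} with $M=2\|w+z\|_{X_T}+1+CT^{1/p}$. If $\|z-\wt z\|_{X_T}$ is small, this improves the bound to $\kappa\le\frac12$. By continuity and (i), $\wt w$ exists on $[0,T]$ and $\kappa\le1$ there. Now \eqref{diff} gives the convergence.
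\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LWP}]
Fix a realization for which $\Psi$ is continuous (Lemma \ref{LEM:Psi}). Since $s\ge\max(0,1-\frac2p)$, the pair $(q,r)=(\max(p,2),2p)$ satisfies \eqref{qr}. By Lemma \ref{LEM:lin} (ii), the function $z$ in \eqref{split} therefore lies in $X_T$ for every $T$, and it depends continuously on $(u_0,u_1)\in\HH^s$.

Let $w$ be given by Proposition \ref{PROP:LWP} and put $u=z+w$. This proves existence and (i). We have $v=V(t)(u_0,u_1)+w$, and $C_TH^1\subset L^q_TL^r_x$ for $r<\infty$. Hence (ii) and (iii) follow from Lemma \ref{LEM:lin} (i), (ii) and Proposition \ref{PROP:LWP} (iii).
\end{proof}

\section{Global well-posedness of SvNLW}

It remains to bound $\|\vec w(t)\|_{\HH^1}$. Let $\gamma$ be as in \eqref{gamma}, and let $0\le t_0<T<\infty$. In the next two subsections, $z$ is any continuous function on $[t_0,T+1]\times\T^2$ such that
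\begin{equation}\label{hyp}
|z(t,x)|\le K,\qquad|z(t',x)-z(t,x)|\le K|t'-t|^\gamma\quad(t'\ne t).
\end{equation}
All constants there depend only on $p$ and $K$.

\subsection{The averaged potential}

\begin{lemma}\label{LEM:Phi}
There is a continuous function $\Phi(t,x,a)$ on $[t_0,T]\times\T^2\times\R$, with continuous derivatives $\partial_a\Phi$ and $\dt\Phi$, such that
\begin{equation}\label{Phi}
\Phi\sim\jb{a}^{p+1},\qquad
\big|\partial_a\Phi-F(a+z(t,x))\big|\les\jb{a}^{\frac{p+1}2},\qquad
|\dt\Phi|\les\jb{a}^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ and $h$ be as in \eqref{deff}, and note that $0<h\le1$. Define
\[
\Phi(t,x,a)=C_1+\int_0^af(t,x,b)\,db .
\]
Since $|z|\le K$, the mean value theorem gives $f(t,x,a)=F(a)+O(\jb{a}^{p-1})$. The integral is therefore $\frac1{p+1}|a|^{p+1}+O(\jb{a}^p)$, and the first bound in \eqref{Phi} holds once $C_1$ is large.

For $t\le t'\le t+h(a)$, the mean value theorem and \eqref{hyp} give
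\begin{equation}\label{key}
\big|F(a+z(t',x))-F(a+z(t,x))\big|\les\jb{a}^{p-1}h(a)^\gamma
\le\jb{a}^{p-1-\frac{p-3}2}=\jb{a}^{\frac{p+1}2}.
\end{equation}
Averaging \eqref{key} over $t'$ proves the second bound, because $\partial_a\Phi=f$. Moreover,
\[
\dt f(t,x,a)=\frac{F(a+z(t+h(a),x))-F(a+z(t,x))}{h(a)}.
\]
By \eqref{key} again, $|\dt f|\les\jb{a}^{\frac{p+1}2+\frac{p-1}2}=\jb{a}^p$. Integrating in $a$ proves the third bound. The continuity assertions hold because $f$ and $\dt f$ are continuous.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{PROP:energy}
Let $p>1$ and assume \eqref{hyp}. If $w$ solves \eqref{weq} in the sense of distributions and $\vec w\in C([t_0,T);\HH^1)$, then
\[
\|\vec w(t)\|_{\HH^1}^2\le Ce^{C(t-t_0)}\big(1+\|\vec w(t_0)\|_{\HH^1}\big)^{p+1}\qquad(t_0\le t<T).
\]
\end{proposition}

\begin{proof}
Let $\pi_N$ be the projection onto the frequencies $|n|\le N$, and put $w_N=\pi_Nw$. Then
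\[
\dt^2w_N+(1-\Delta)w_N+D\dt w_N=-\pi_NF(w+z).
\]
By \eqref{Lip}, $F(w+z)\in C([t_0,T);L^2)$. Hence $w_N$ is a trigonometric polynomial whose coefficients are $C^2$ in time, and we may differentiate
\[
E_N(t)=\frac12\|\vec w_N(t)\|_{\HH^1}^2+\int_{\T^2}\Phi\big(t,x,w_N(t,x)\big)\,dx .
\]
This gives
\begin{align*}
E_N'=-\|D^{\frac12}\dt w_N\|_{L^2}^2
&+\int_{\T^2}\big((\partial_a\Phi)(t,x,w_N)-F(w+z)\big)\dt w_N\,dx\\
&+\int_{\T^2}(\dt\Phi)(t,x,w_N)\,dx .
\end{align*}
Set $\varepsilon_N(t)=\|F(w_N+z)(t)-F(w+z)(t)\|_{L^2}^2$. We discard the first term, and we add and subtract $F(w_N+z)$ in the second. By \eqref{Phi} and Cauchy's inequality,
\[
E_N'\le C\int_{\T^2}\big((\dt w_N)^2+\jb{w_N}^{p+1}\big)dx+\varepsilon_N\le C'E_N+\varepsilon_N .
\]
Gronwall's inequality now gives
\[
\frac12\|\vec w_N(t)\|_{\HH^1}^2\le E_N(t)\le e^{C'(t-t_0)}\Big(E_N(t_0)+\int_{t_0}^t\varepsilon_N(t')\,dt'\Big).
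\]
By \eqref{Phi}, \eqref{Lip} and Sobolev's inequality,
\[
E_N(t_0)\les\big(1+\|\vec w(t_0)\|_{\HH^1}\big)^{p+1},\qquad
\varepsilon_N\les\big(1+\|w\|_{H^1}\big)^{2p-2}\|w_N-w\|_{H^1}^2 .
\]
For fixed $t<T$, dominated convergence shows that $\int_{t_0}^t\varepsilon_N\,dt'\to0$. Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{THM:GWP}}

Since $\frac{p-3}{p-1}=1-\frac2{p-1}$, condition \eqref{alpha} says that $\gamma<\frac12-\alpha$. Also $\gamma<1$, so Lemma \ref{LEM:Psi} applies with some $\theta>\gamma$. Fix a realization for which its conclusion holds. This choice does not depend on the initial data.

Given $(u_0,u_1)\in\HH^s$, let $z$, $w$ and $T^*$ be as in the proof of Theorem \ref{THM:LWP}. Suppose that $T^*<\infty$, and take $t_0=T^*/2$ and $T=T^*$. On $[t_0,T+1]\times\T^2$, the function $\Psi$ is $\theta$-H\"older, and $V(t)(u_0,u_1)$ is smooth by Lemma \ref{LEM:lin} (i). Thus $z$ is continuous there and satisfies \eqref{hyp} for some finite $K$.

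By Proposition \ref{PROP:energy}, $\vec w$ is bounded in $\HH^1$ on $[t_0,T^*)$. It is bounded on $[0,t_0]$ by continuity. This contradicts Proposition \ref{PROP:LWP} (i), and so $T^*=\infty$. \qed

\end{document}
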